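\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb, mathrsfs}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bA{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\sX{\mathscr{X}}
\def\ol{\overline}
\def\lam{\lambda}
\def\al{\alpha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{subs}[thm]{}

\begin{document}

\title{Two short proofs for the embedded Nash problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budur, de la Bodega, de Lorenzo Poza, Fern\'andez de Bobadilla and Pe\l ka proved that divisors on dlt modifications give irreducible components of contact loci, and found all the components for a plane branch. We give short proofs of both theorems. The first follows from the semicontinuity of the order of a function along arcs, with no use of wedges. The second follows from the leading coefficient of one Jacobian determinant, with no use of the Milnor fibration.
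\end{abstract}

\maketitle

\section{Introduction}

We reprove the two main results of \cite{B+} on the embedded Nash problem. We start with the problem and with what is known about it.

\begin{subs}{\bf The problem.}
Let $D$ be a hypersurface in a smooth complex variety $X$. The arcs on $X$ meeting $D$ with order $m$ form the $m$-contact locus. Ein-Lazarsfeld-Musta\c{t}\u{a} \cite{ELM} showed that each irreducible component of this locus defines a divisorial valuation, and asked which valuations occur. The first main result of \cite{B+}, Theorem \ref{thmA} below, is that the divisors on relative minimal models of $(X,D)$ do. It is the counterpart for pairs of a theorem of de Fernex-Docampo \cite{dFD} on the classical Nash problem. The second, Theorem \ref{thmB} below, is a complete answer for plane branches, together with the fact that the components are then pairwise disjoint.
\end{subs}

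\begin{subs}{\bf Earlier work.}
The proof of Theorem \ref{thmA} in \cite{B+}, the only one we know of, follows a method of \cite{BFLN}. An inclusion between two families of arcs is realized by a wedge, that is, a one-parameter family of arcs. The lifts of the wedge to a log resolution and to a minimal model are resolved, and intersection numbers on the resulting surface are estimated. This is preceded by a comparison of the minimal models of different resolutions.

For Theorem \ref{thmB}, disjointness is proved in \cite{B+} with A'Campo's model of the Milnor fibration and a lemma of Seidel on Dehn twists. Irreducibility is reduced, by means of approximate roots, to a toric result of Ishii. De la Bodega-de Lorenzo Poza \cite{BL} extended the theorem to reduced plane curves. De la Bodega \cite{Bo} found the irreducible components for curves on singular surfaces, again with topological input and without disjointness, and predicted that an algebraic proof exists. The jet schemes of a branch had been decomposed earlier by Mourtada \cite{Mo}.
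\end{subs}

\begin{subs}{\bf The statements.}
Fix a smooth complex variety $X$, an effective divisor $D\ne0$, a non-empty closed subset $\Sigma$ of its support, and an integer $m\ge1$. Put
$$
\sX_m=\{\gamma:\operatorname{Spec}\bC[[t]]\to X\mid \gamma(0)\in\Sigma,\ \ord_\gamma D=m\}.
$$
We use the Zariski topology, and closures of sets of arcs are taken in $\sX_m$.

Let $\mu:Y\to X$ be a projective birational morphism, an isomorphism over $X\setminus D$, such that $Y$ is smooth and $\mu^{-1}(D)$, $\mu^{-1}(\Sigma)$ are simple normal crossings divisors. Write
$$
\mu^*D=\sum_{i\in S}N_iE_i,\qquad K_{Y/X}=\sum_{i\in S}(\nu_i-1)E_i,\qquad E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j .
$$
One calls $\mu$ an {\it $m$-separating log resolution} if $N_i+N_j>m$ whenever two distinct components $E_i$, $E_j$ meet. Let $S_m$ be the set of $i\in S$ with $\mu(E_i)\subset\Sigma$ and $N_i\mid m$. Let $\sX_{m,i}$ be the set of arcs in $\sX_m$ whose lift to $Y$ is centered on $E_i^\circ$.

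If $\mu$ is $m$-separating, the lift of an arc in $\sX_m$ meets only one $E_i$. Hence \cite[Theorems A and 2.1]{ELM} say that the $\sX_{m,i}$, $i\in S_m$, are non-empty irreducible cylinders, and that
\begin{equation}\label{eqELM}
\sX_m=\bigsqcup_{i\in S_m}\sX_{m,i},\qquad \codim\sX_{m,i}=m\nu_i/N_i .
\end{equation}
Here a cylinder is the preimage of a constructible subset of a jet space, and its closure and codimension are computed in that jet space. In particular,
\begin{equation}\label{eqCod}
i\ne j\ \text{ and }\ \sX_{m,i}\subset\ol{\sX_{m,j}}\quad\Longrightarrow\quad \nu_i/N_i>\nu_j/N_j .
\end{equation}
\end{subs}

\begin{defn}
An {\it $m$-valuation} is a valuation $\ord_{E_i}$ with $i\in S_m$, for some $m$-separating log resolution. It is called:

(a) {\it contact}, if $\ol{\sX_{m,i}}$ is an irreducible component of $\sX_m$;

(b) {\it essential}, if its center on each $m$-separating log resolution is a divisor;

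(c) {\it dlt}, for $D$ reduced, if its center on some dlt modification of $(X,D)$ is a divisor.

\noindent A {\it dlt modification} is a projective birational morphism $\pi:Y'\to X$ such that, with $\Delta'$ the sum of $\pi_*^{-1}D$ and all the $\pi$-exceptional prime divisors, $(Y',\Delta')$ is dlt and $K_{Y'}+\Delta'$ is $\pi$-nef.
\end{defn}

\begin{thm}[{\cite[Theorem 1.13]{B+}}]\label{thmA}
If $D$ is reduced, then
$$
\{\text{dlt $m$-valuations}\}\subset\{\text{contact $m$-valuations}\}\subset\{\text{essential $m$-valuations}\}.
$$
\end{thm}

As in \cite{B+}, we contradict (\ref{eqCod}) using the relatively nef divisor $W=K_{Y'}+\Delta'-\pi^*(K_X+D)$. The difference is in how nefness enters. The divisor $-W$ is a limit of rational multiples of divisors cut out by ideals of $\cO_X$, and the order of an ideal can only go up when an arc specializes. This remark replaces the wedge, its resolution, and the intersection theory. No theorem of the minimal model program is needed.

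Next let $D=C$ be a singular irreducible formal curve germ in $(\bC^2,0)$, with $g\geq 1$ Puiseux pairs, and let $\Sigma=\{0\}$. Take for $\mu$ the minimal $m$-separating log resolution. It is obtained from the minimal log resolution by blowing up points $E_i\cap E_j$ with $N_i+N_j\le m$ until none is left. The dual graph $\Gamma_m$ of $\mu^{-1}(C)$ is a tree. It has $g$ vertices $R_1,\dots,R_g$ of valence $3$, the rupture vertices, and all others have valence at most $2$. The rupture vertices lie in this order on the {\it horizontal path}, which joins $R_1$ to the strict transform $\tilde C$. The vertices off this path form chains, which we call {\it legs}: two attached to $R_1$, and one to each $R_j$ with $j\ge2$. The {\it vertical group} $V_j$ consists of $R_j$ and its legs. Put
$$
Z_j=\bigcup_{i\in S_m\cap V_j}\sX_{m,i},\qquad S_m'=S_m\setminus(V_1\cup\dots\cup V_g).
$$

\begin{thm}[{\cite[Theorem 1.22]{B+}}]\label{thmB}
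There is a partition
\begin{equation}\label{eqPart}
\sX_m=\bigsqcup_{j=1}^gZ_j\sqcup\bigsqcup_{i\in S'_m}\sX_{m,i}
\end{equation}
with the following properties.

(i) Its non-empty members are irreducible, and they are the connected components of $\sX_m$.

(ii) The members $\sX_{m,i}$, $i\in S_m'$, are non-empty.

(iii) $Z_j\neq\emptyset$ if and only if $S_m\cap V_j\ne\emptyset$. If $R_1\notin S_m$, at most one leg of $V_1$ meets $S_m$. If $Z_j\ne\emptyset$, then $Z_j=\ol{\sX_{m,i_0}}$, where $i_0$ is the vertex of $S_m\cap V_j$ nearest to $R_j$, possibly $R_j$ itself.
\end{thm}

The members of (\ref{eqPart}) are told apart by the order of a transversal coordinate $x$, an invariant also used in \cite{Mo}. We show that, outside $Z_1$, a jump of this order in a wedge would force the Jacobian determinant of the wedge to have a pole. Bounding the ramification of a wedge is an idea from \cite{dFD}; here it comes down to computing one coefficient. Once the $Z_j$ are known to be open and closed, their irreducibility takes a few lines. Besides (\ref{eqELM}), we use only the classical description of the resolution of a branch.

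\smallskip
\noindent{\bf Organization.} Section \ref{secNef} contains a lemma on nef divisors, from which Theorem \ref{thmA} is deduced in Section \ref{secA}. Section \ref{secGraph} collects numerical properties of $\Gamma_m$, and Theorem \ref{thmB} is proved in Section \ref{secB}. The two proofs are independent.

\section{Relatively nef divisors}\label{secNef}

By a divisorial valuation over a variety $U$ we mean $v=c\cdot\ord_E$, with $c>0$ and $E$ a prime divisor over $U$. If $G$ is a Cartier divisor on a variety proper and birational over $U$, then $v(G)$ is the value of $v$ on a local equation of $G$ at the center of $v$. This extends linearly to $\bQ$-Cartier $\bQ$-divisors. The next lemma is a form of the standard principle that relatively nef divisors are limits of divisors of ideals, see Boucksom-Favre-Jonsson \cite[\S 2]{BFJ}.

\begin{lemma}\label{lemNef}
Let $\pi:Y'\to U$ be a projective birational morphism of normal varieties, with $U$ affine. Let $W$ be a $\pi$-nef $\bQ$-Cartier $\bQ$-divisor with $\pi_*W\le0$. If $v,v'$ are divisorial valuations over $U$ and $v\le v'$ on $\cO(U)$, then $v(W)\ge v'(W)$.
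\end{lemma}

\begin{proof}
Choose a $\pi$-ample Cartier divisor $H$. After subtracting the divisor of a suitable regular function on $U$, we have $\pi_*H\le0$. For rational $\epsilon>0$ the divisor $W+\epsilon H$ is $\pi$-ample, by Kleiman's criterion \cite[Theorem 1.44]{KM}. Since $U$ is affine, some positive multiple $G$ of it is Cartier and globally generated. Thus, for every divisorial valuation $w$ over $U$,
$$
w(G)=-\min\{w(h)\mid h\in\bC(U)^\times,\ \Div_{Y'}(h)+G\ge0\}.
$$
The functions $h$ in this formula are regular on $U$, since $\Div_U(h)\ge-\pi_*G\ge0$. Hence $v(G)\ge v'(G)$, that is, $v(W)+\epsilon v(H)\ge v'(W)+\epsilon v'(H)$. Let $\epsilon\to0$.
\end{proof}

\section{Dlt valuations are contact valuations}\label{secA}

\begin{subs}{\bf The valuation of a stratum.}
Fix an $m$-separating log resolution, and put $v_i=(m/N_i)\ord_{E_i}$ for $i\in S_m$. If $U\subset X$ is an affine open set meeting $\mu(E_i)$ and $0\neq h\in\cO(U)$, then
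\begin{equation}\label{eqVal}
v_i(h)=\min\{\ord_\gamma h\mid \gamma\in\ol{\sX_{m,i}},\ \gamma(0)\in U\}.
\end{equation}
Indeed, the lift of $\gamma\in\sX_{m,i}$ has order $m/N_i$ along $E_i$. So $\ord_\gamma h\ge v_i(h)$, with equality if the lift is centered at a general point of $E_i$. The inequality is a closed condition on the arcs of $U$, so it persists on the closure. Formula (\ref{eqVal}) is the source of the valuative criterion of Reguera and Pl\'enat for inclusions between families of arcs, see \cite[\S1]{FPP} and \cite[\S 2]{ELM}.
\end{subs}

\begin{subs}{\bf Divisors of log discrepancy zero.}
We write $a(E,Y',\Delta')$ for the log discrepancy of a prime divisor $E$ over a pair $(Y',\Delta')$. The pair is log canonical if all these numbers are $\ge0$. The only property of dlt pairs we use is that they are log canonical.
\end{subs}

\begin{prop}\label{propLc}
Let $\pi:Y'\to X$ be a projective birational morphism and $(Y',\Delta')$ a log canonical pair such that $K_{Y'}+\Delta'$ is $\pi$-nef and $\pi_*\Delta'\le D$. If $i\in S_m$ and $a(E_i,Y',\Delta')=0$, then $\ol{\sX_{m,i}}$ is an irreducible component of $\sX_m$.
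\end{prop}

\begin{proof}
The divisor $W=K_{Y'/X}+\Delta'-\pi^*D$ is $\pi$-nef and $\pi_*W\le0$. By the definition of log discrepancies, $\nu_k-N_k=a(E_k,X,D)=a(E_k,Y',\Delta')+\ord_{E_k}(W)$. Therefore
$$
m(\nu_k/N_k-1)\ge v_k(W)\quad\text{for all }k\in S_m,\quad\text{with equality for }k=i.
$$
If the proposition fails, then by (\ref{eqELM}) there is $j\in S_m\setminus\{i\}$ with $\sX_{m,i}\subset\ol{\sX_{m,j}}$. Let $U$ be an affine open set meeting $\mu(E_i)$. It also meets $\mu(E_j)$, and $v_j\le v_i$ on $\cO(U)$ by (\ref{eqVal}). Lemma \ref{lemNef}, applied over $U$, gives
$$
m(\nu_j/N_j-1)\ge v_j(W)\ge v_i(W)=m(\nu_i/N_i-1).
$$
This contradicts (\ref{eqCod}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A prime divisor on a dlt modification $(Y',\Delta')$ that lies over $\Sigma$ is either exceptional or a component of $\pi_*^{-1}D$. So it has coefficient $1$ in $\Delta'$, that is, log discrepancy $0$. Proposition \ref{propLc} gives the first inclusion.

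Suppose now that $\ol{\sX_{m,i}}$ is an irreducible component. By (\ref{eqELM}), on any other $m$-separating log resolution it is the closure of the stratum of some divisor $F$. By (\ref{eqVal}), $\ord_F$ and $\ord_{E_i}$ are proportional, hence equal. This is the second inclusion.
\end{proof}

\section{Plane branches: the resolution graph}\label{secGraph}

From here on we are in the setting of Theorem \ref{thmB}.

\begin{subs}{\bf Notation.}
By finite determinacy we can choose coordinates $x,y$ in which $C$ is given by a polynomial $f$, with the line $\{x=0\}$ not tangent to $C$. We take for $X$ a small Zariski neighborhood of $0$ in $\bC^2$. Let $E_1$ be the curve created by the first blowup. The strict transform of $\{x=0\}$ meets $E_1$ transversally at one point, and meets no other exceptional curve. For every vertex $i$ of $\Gamma_m$, including $\tilde C$, put
$$
n_i=\ord_{E_i}x,\qquad \rho_i=n_i/N_i,\qquad\lam_i=\nu_i/N_i.
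$$
\end{subs}

\begin{subs}{\bf The vertical groups.}\label{subTor}
A branch is resolved by $g$ successive toric modifications, one for each Puiseux pair, see \cite[\S 8.4]{BK}, \cite{AO}. We recall what this says about $V_j$. Let $Q$ be the origin if $j=1$. If $j\geq 2$, let $Q$ be the point where the strict transform of $C$ meets $E_{R_{j-1}}$, on the surface where this curve first appears. There are formal coordinates $u,z$ at $Q$ and coprime integers $p\ge2$, $q\ge1$, such that:

\smallskip
(T1) Up to a non-zero constant, $f=u^M\big((z^p-u^q)^e+\text{terms of higher weight}\big)$, where $u,z$ have weights $p,q$, and $M\ge0$, $e\ge1$. If $j=1$, then $M=0$ and $q\ge2$.

\smallskip
(T2) The curves $E_i$, $i\in V_j$, come from blowups over $Q$ that are toric in $u,z$. Thus $\ord_{E_i}$ is the monomial valuation with some positive weights $(a_i,b_i)$ on $(u,z)$, and $V_j$ is a chain ordered by the slope $b_i/a_i$. The weights of $R_j$ are $(p,q)$. One leg has slopes $>q/p$, and $a_i=1$ at its leaf. For $j=1$ the other leg has slopes $<q/p$, and $b_i=1$ at its leaf. The curve $E_1$ belongs to $V_1$.

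\smallskip
By (T1) and (T2) we have $N_i=Ma_i+e\min\{qa_i,pb_i\}$ for $i\in V_j$. Since slopes $<q/p$ occur only when $M=0$, this reads
\begin{equation}\label{eqN}
N_i=N_{R_j}\cdot\min\{a_i/p,\ b_i/q\}\qquad(i\in V_j).
\end{equation}
So the multiplicities on the first leg are integer multiples of that of its leaf, which is $N_{R_j}/p$. The same holds on the second leg of $V_1$, with $N_{R_1}/q$.
\end{subs}

\begin{subs}{\bf Two monotone quotients.}
The behavior of $\rho$ and $\lam$ on the graph is known: see \cite{MM} for the Hironaka quotient $\rho$, and Veys \cite{Ve} for $\lam$. We prove the case we need.
\end{subs}

\begin{lemma}\label{lemMon}
Let $k,l$ be adjacent vertices of $\Gamma_m$, with $l$ the one nearer to $\tilde C$.

(i) If the edge $kl$ is on the path from $E_1$ to $\tilde C$, then $\rho_l<\rho_k$. Otherwise $\rho_l=\rho_k$.

(ii) If the edge $kl$ is horizontal, then $\lam_l>\lam_k$. Otherwise $\lam_l<\lam_k$.
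\end{lemma}

\begin{proof}
Remove the edge $kl$, and let $T$ be the set of vertices still connected to $k$. For $i\in T$ the curve $E_i\simeq\bP^1$ is exceptional, so $\mu^*C\cdot E_i=0$. Hence, for any divisor $G=\sum_{i\in S} c_iE_i$,
$$
N_i\,G\cdot E_i=(N_iG-c_i\,\mu^*C)\cdot E_i=\sum_{i'\text{ adjacent to }i}(N_ic_{i'}-N_{i'}c_i).
$$
When we sum over $i\in T$, the contributions of the edges inside $T$ cancel, and we get
$$
N_kN_l\Big(\frac{c_l}{N_l}-\frac{c_k}{N_k}\Big)=\sum_{i\in T}N_i\,G\cdot E_i .
$$

Take $c_i=n_i$. The sum of $G$ and the strict transform of $\{x=0\}$ is principal. So the right-hand side is $-N_1$ if $1\in T$, and $0$ otherwise. This is (i).

Take $c_i=\nu_i$. Then $G=K_{Y/X}+\sum_{i\in S} E_i$, and by adjunction $G\cdot E_i$ is the valence of $i$ minus $2$. If the edge is not horizontal, $T$ contains one leaf and no rupture vertex, so the sum is negative. If it is horizontal, $T$ consists of $V_1$, possibly further whole groups $V_j$, and vertices of valence $2$. By \ref{subTor}, $V_1$ contributes $N_{R_1}(1-1/p-1/q)>0$, and $V_j$ with $j\ge2$ contributes $N_{R_j}(1-1/p)>0$, each group with its own $p,q$. This is (ii).
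\end{proof}

\section{Plane branches: components of the contact loci}\label{secB}

\begin{subs}{\bf The order of $x$ does not jump.}
The following proposition takes the place of the topological argument of \cite{B+}. The wedge is produced on a finite jet level, as in \cite{BFLN, B+}.
\end{subs}

\begin{prop}\label{propJump}
If $k\in S_m\setminus V_1$ and $\gamma\in\ol{\sX_{m,k}}$, then $\ord_\gamma x=m\rho_k$.
\end{prop}

\begin{proof}
Take $d\ge\max\{m,m\rho_k\}$ such that $\sX_{m,k}$ is the preimage of a constructible set of $d$-jets. The $d$-jet of $\gamma$ is in the closure of this set. So there is a morphism from a smooth irreducible pointed curve $(B,o)$ to the $d$-jet space sending $o$ to the jet of $\gamma$, and all other points into the set. Reading $d$-jets as polynomials in $t$, we obtain a morphism $\al:B\times\bA^1\to\bC^2$. Let $s$ be a local parameter at $o$. Then $\al^*x$ and $\al^*y$ lie in $\bC[[s]][t]$. Since all the arcs of the family, including the one over $o$, are in $\sX_m$,
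\begin{equation}\label{eqUnit}
\al^*f=(\text{a unit of }\bC[[s]])\cdot t^m+O(t^{m+1}).
\end{equation}
It suffices to prove that $\al^*x=\xi(s)\,t^{m\rho_k}+O(t^{m\rho_k+1})$ with $\xi$ a unit of $\bC[[s]]$.

The rational lift $\tilde\al=\mu^{-1}\circ\al$ is defined at the general point of $B\times\{0\}$, and sends it into $E_k^\circ$. Its restriction to $B\times\{0\}$ extends to a morphism $\beta:B\to E_k$. Put $P=\beta(o)$. Pullback by $\tilde\al$ is a homomorphism $\cO_{Y,P}\to\bC((s))[[t]]$ whose reduction modulo $t$ is $\beta^*:\cO_{Y,P}\to\bC[[s]]$. In particular, it sends units to series whose constant term is a unit of $\bC[[s]]$.

Choose local parameters $z_1,z_2$ at $P$ with $E_k=\{z_1=0\}$, and with $E_l=\{z_2=0\}$ if $P$ lies on a second component $E_l$ of $\mu^{-1}(C)$. Then, with $r=m/N_k$,
$$
\tilde\al^*z_1=\varphi(s)\,t^r+O(t^{r+1}),\qquad \tilde\al^*z_2=\psi(s)+O(t),\qquad 0\ne\varphi\in\bC((s)),\quad\psi\in s\,\bC[[s]].
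$$
Since $k\ne1$, the strict transform of $\{x=0\}$ does not pass through $P$.

If $P\in E_k^\circ$, then $f=z_1^{N_k}$ and $x=z_1^{n_k}$ up to units. By (\ref{eqUnit}), $\varphi$ is a unit of $\bC[[s]]$, and we are done.

Let $P=E_k\cap E_l$. Then $\psi\neq0$, so $\kappa=\ord_s\psi$ is a positive integer. Up to units of $\cO_{Y,P}$,
$$
f=z_1^{N_k}z_2^{N_l},\qquad x=z_1^{n_k}z_2^{n_l},\qquad dx\wedge dy=z_1^{\nu_k-1}z_2^{\nu_l-1}\,dz_1\wedge dz_2 .
$$
Up to units of $\bC[[s]]$, the terms of lowest order in $t$ of their pullbacks are therefore
$$
\varphi^{N_k}\psi^{N_l}\,t^m,\qquad \varphi^{n_k}\psi^{n_l}\,t^{m\rho_k},\qquad \varphi^{\nu_k}\psi^{\nu_l-1}\psi'\;t^{m\lam_k-1}\,dt\wedge ds .
$$
The first one and (\ref{eqUnit}) give $\ord_s\varphi=-\kappa N_l/N_k$. So the coefficients of the other two have $s$-orders
$$
\ord_s\xi=\kappa N_l(\rho_l-\rho_k)\qquad\text{and}\qquad \kappa N_l(\lam_l-\lam_k)-1 .
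$$
Both numbers are $\ge0$, because $\al^*x$ and $\al^*(dx\wedge dy)$ are regular. In particular $\lam_l>\lam_k$.

We now apply Lemma \ref{lemMon}. If the edge $kl$ were horizontal, $l$ would be nearer to $\tilde C$ than $k$ by (ii). Then $\rho_l<\rho_k$ by (i), contradicting $\ord_s\xi\ge0$. So the edge lies in a group $V_j$, and $j\ge2$ since $k\notin V_1$. By (i), $\rho_l=\rho_k$. Thus $\xi$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The partition (\ref{eqPart}), part (ii), and the first claim of (iii) follow from (\ref{eqELM}).

\smallskip
{\it Step 1: The members of (\ref{eqPart}) are open and closed.} On $\sX_{m,i}$ we have $\ord_\gamma x\ge m\rho_i$, with equality if $i\ne1$. By Lemma \ref{lemMon} (i), $\rho$ is at least $\rho_{R_1}$ on $V_1$, decreases strictly along the horizontal path from $R_1$ to $\tilde C$, and is constant on each $V_j$ with $j\ge2$. Hence
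$$
Z_1=\{\gamma\in\sX_m\mid\ord_\gamma x\ge m\rho_{R_1}\},
$$
which is closed, and every other non-empty member is a full level set of $\gamma\mapsto\ord_\gamma x$ on $\sX_m$. By Proposition \ref{propJump}, such a member contains the closures of its strata, so it is closed too. As the partition is finite, all members are also open.

\smallskip
{\it Step 2: Irreducibility.} The $\sX_{m,i}$ are irreducible, so consider $Z_j\ne\emptyset$. In the notation of \ref{subTor}, let $\Lambda$ be the linear space of arcs $(u(t),z(t))$ at $Q$ with
$$
\ord_t u\ge mp/N_{R_j},\qquad \ord_t z\ge mq/N_{R_j}.
$$
Every monomial of $f$ in $u,z$ has weight at least $N_{R_j}$, so $\ord_t f\ge m$ on $\Lambda$. Thus $\Lambda^\circ=\{\ord_t f=m\}$ is open in $\Lambda$. If $i\in S_m\cap V_j$ and $\gamma\in\sX_{m,i}$, then $\gamma$ lifts to an arc at $Q$ with $\ord_t u\ge ma_i/N_i$ and $\ord_t z\ge mb_i/N_i$. By (\ref{eqN}), this lift is in $\Lambda^\circ$. So the image of $\Lambda^\circ$ in $\sX_m$ is an irreducible set containing $Z_j$. By Step 1 it equals $Z_j$. This proves (i).

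\smallskip
{\it Step 3: The dense stratum.} If both legs of $V_1$ meet $S_m$, then $N_{R_1}/p$ and $N_{R_1}/q$ divide $m$, by \ref{subTor}. Since $p$ and $q$ are coprime, $N_{R_1}$ divides $m$, that is, $R_1\in S_m$. Hence, for every $j$, the set $S_m\cap V_j$ contains $R_j$ or lies on a single leg. By Lemma \ref{lemMon} (ii), $\lam$ increases strictly as one moves from $R_j$ along a leg. So if $S_m\cap V_j\neq\emptyset$, the minimum of $\lam$ on it is attained only at $i_0$. Being irreducible, $Z_j$ is the closure of one of its strata, and by (\ref{eqCod}) this stratum minimizes $\lam$. Thus $Z_j=\ol{\sX_{m,i_0}}$, which completes (iii).
\end{proof}

\begin{thebibliography}{BFLN22}

\bibitem[AO96]{AO} N. A'Campo, M. Oka, Geometry of plane curves via Tschirnhausen resolution tower. Osaka J. Math. 33, 1003-1033 (1996).

\bibitem[Bo24]{Bo} J. de la Bodega, The embedded Nash problem in singular spaces: the case of surfaces. arXiv:2408.01533.

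\bibitem[BL23]{BL} J. de la Bodega, E. de Lorenzo Poza, The arc-Floer conjecture for plane curves. arXiv:2308.00051.

\bibitem[BFJ08]{BFJ} S. Boucksom, C. Favre, M. Jonsson, Valuations and plurisubharmonic singularities. Publ. Res. Inst. Math. Sci. 44, 449-494 (2008).

\bibitem[BK86]{BK} E. Brieskorn, H. Kn\"orrer, Plane algebraic curves. Birkh\"auser, Basel, 1986.

\bibitem[B+24]{B+} N. Budur, J. de la Bodega, E. de Lorenzo Poza, J. Fern\'andez de Bobadilla, T. Pe\l ka, On the embedded Nash problem. Forum Math. Pi 12 (2024). arXiv:2208.08546.

\bibitem[BFLN22]{BFLN} N. Budur, J. Fern\'andez de Bobadilla, Q.T. L\^e, H.D. Nguyen, Cohomology of contact loci. J. Differential Geom. 120, 389-409 (2022).

\bibitem[dFD16]{dFD} T. de Fernex, R. Docampo, Terminal valuations and the Nash problem. Invent. Math. 203, 303-331 (2016).

\bibitem[ELM04]{ELM} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, Contact loci in arc spaces. Compos. Math. 140, 1229-1244 (2004).

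\bibitem[FPP17]{FPP} J. Fern\'andez de Bobadilla, M. Pe Pereira, P. Popescu-Pampu, On the generalized Nash problem for smooth germs and adjacencies of curve singularities. Adv. Math. 320, 1269-1317 (2017).

\bibitem[KM98]{KM} J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties. Cambridge Univ. Press, Cambridge, 1998.

\bibitem[MM20]{MM} H. Maugendre, F. Michel, On the growth behaviour of Hironaka quotients. J. Singul. 20, 31-53 (2020).

\bibitem[Mo11]{Mo} H. Mourtada, Jet schemes of complex plane branches and equisingularity. Ann. Inst. Fourier (Grenoble) 61, 2313-2336 (2011).

\bibitem[Ve95]{Ve} W. Veys, Determination of the poles of the topological zeta function for curves. Manuscripta Math. 87, 435-448 (1995).

\end{thebibliography}

\end{document}
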